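\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{Counting independent sets and colourings in well-connected bipartite regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asymptotic formulae for the number of independent sets in general $d$-regular bipartite graphs have so far required sets to expand by a factor of $1+\Omega(1/d)$. We show that the relevant parameter is connectivity, and that in a well-connected graph the expansion may be exponentially small in $d$. Let $\kappa$ be the least size of a cut with at least $d$ vertices on each side, and let $\alpha$ be the normalised edge-expansion. We prove that the independence polynomial at fugacity $\lambda$ is asymptotically given by two convergent cluster expansions whenever $\kappa\log(1+\lambda)\geq Cd\log(2d/\alpha)$. Nothing else is assumed about the graph, and the condition is best possible up to the value of $C$. We prove the corresponding theorem for weighted $H$-colourings, for every fixed $H$. In particular, the results apply to Cartesian products whose base graphs have $2^{\Omega(d)}$ vertices. The main tool is a new, local, graph container lemma, which is based on packings of spanning trees.
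\end{abstract}

\maketitle

\section{Introduction}

A $d$-regular bipartite graph $G$ on $n$ vertices, with partition classes $\Od$ and $\Ev$, has $2^{n/2+1}-1$ independent sets which lie inside a single class. A basic problem is to decide when these sets, together with their small perturbations, account for almost all independent sets, and to count the independent sets when they do. More generally, one wishes to estimate the \emph{independence polynomial}
\[
 Z(G,\lambda)\coloneqq\sum_{I\text{ independent}}\lambda^{|I|},
\]
which is the partition function of the hard-core model at fugacity $\lambda>0$. We write $i(G)\coloneqq Z(G,1)$.

For the hypercube, Korshunov and Sapozhenko \cite{KS} proved that $i(Q^d)=(2\sqrt e+o(1))2^{2^{d-1}}$, and Sapozhenko's graph container method \cite{Sa} has become the standard tool for such problems. Following the work of Kahn \cite{Kahn}, Galvin \cite{Ga} extended the method to $\lambda=\tilde\Omega(d^{-1/3})$, and Jenssen, Malekshahian and Park \cite{JMP} extended it to $\lambda=\tilde\Omega(d^{-1/2})$. Jenssen and Perkins \cite{JP} combined it with the cluster expansion to obtain a full asymptotic series, and Jenssen and Keevash \cite{JK} did the same for $H$-colourings of tori of fixed even side length.

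For general graphs the method relies on expansion. Building on work of Jenssen, Perkins and Potukuchi \cite{JPP}, Collares, Erde, Geisler and Kang \cite{CEGK} obtained the asymptotic series for bounded $\lambda\geq C\log^2d/\sqrt d$. They assume that the co-degree is bounded, that sets of size at most $d^3\log n$ expand strongly, and that larger sets expand by a factor of $1+\Omega(1/d)$. They identify three limitations of the container lemma which they use: the range of $\lambda$, the dependence on $n$, and the need for expansion of order $1/d$. Narang and Perkins \cite{NP} proved convergence of the cluster expansion under a spectral condition, which allows $\lambda\geq C\log d/d$ when the second eigenvalue is $O(\sqrt d)$. For Abelian Cayley graphs, Potukuchi and Yepremyan \cite{PY} were able to use additive structure in place of expansion.

The work closest to ours is that of Hadas and Peled \cite{HP}. Using entropy, they showed that a typical independent set lies mostly in one class under a condition on $\lambda$ in which the Cheeger constant enters logarithmically, provided that $G$ has a sufficiently strong `local expansion' property. They deduced that the critical fugacity of $\mathbb Z^d$ is $O(\log d/d)$, and Keevash \cite{Ke} has since determined it asymptotically. Their argument bounds the free energy per vertex, but does not give a convergent expansion or an asymptotic formula for $Z(G,\lambda)$.

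In this paper we remove all three limitations at once, by means of a single condition on the cuts of $G$ which is optimal up to a constant factor. The proof works equally well for colourings and for all other spin systems with hard constraints.

\subsection{Main results}
Throughout, $G=(V,E)$ is a connected $d$-regular bipartite graph on $n$ vertices, with $d\geq2$. For $R\subseteq V$ let $\partial R$ be the number of edges between $R$ and $V\setminus R$, and define
\[
 \phi(r)\coloneqq\min_{r\leq|R|\leq n/2}\partial R,\qquad \kappa\coloneqq\phi(d),\qquad \alpha\coloneqq\min_{1\leq |R|\leq n/2}\frac{\partial R}{d|R|}.
\]
Thus $\kappa$ is the edge-connectivity of $G$ when cuts with a very small side are disregarded. We always have $\alpha d^2\leq\kappa\leq d^2$. In lattice-like graphs $\kappa$ has order $d^2$, however small $\alpha$ may be.

For $\cD\in\{\Od,\Ev\}$, consider the polymer model whose polymers are the non-empty $2$-linked sets $S\subseteq\cD$ having at most $n/2$ vertices within distance two, with weights $\lambda^{|S|}(1+\lambda)^{-|N(S)|}$. Let $\Xi^{\cD}$ be its partition function, and let $L_j^{\cD}$ be the contribution of the clusters of size $j$ to the cluster expansion of $\log\Xi^{\cD}$ (see Section~\ref{sec:prelim}).

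\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. If $\lambda>0$ and
\begin{equation}\label{eq:condition}
 \beta\coloneqq\frac{\kappa}{d}\log(1+\lambda)\geq C_0\log\frac{2d}{\alpha},
\end{equation}
then
\[
 Z(G,\lambda)=\bigl(1+O(1/n)\bigr)(1+\lambda)^{n/2}\sum_{\cD\in\{\Od,\Ev\}}\exp\Bigl(\sum_{j\geq1}L_j^{\cD}\Bigr),
\]
where the implicit constant is absolute, and $\sum_{j\geq k}|L_j^{\cD}|\leq ne^{-\beta/32}(1+\lambda)^{-\alpha k/8}$ for every $k\geq1$.
\end{theorem}

For example, suppose that $\kappa=\Omega(d^2)$ and $d$ is large. Then the theorem applies at $\lambda=1$ as soon as $\alpha\geq2^{-cd}$, and at $\lambda=C\log d/d$ as soon as $1/\alpha$ is polynomial in $d$. The next result shows that the theorem is false when $C_0$ is replaced by a small constant. This is so for every order of magnitude of $\kappa\leq d^2$ and every $\lambda$ such that $\kappa\geq d$ and $\beta\geq\log d$.

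\begin{proposition}\label{prop:optimal}
Let $d$ be even, let $1\leq k\leq d/2$ be an integer and let $\lambda>0$. There is a connected $d$-regular bipartite graph $G$ with $kd/4\leq\kappa\leq kd$ and $\log(2d/\alpha)\leq3k\log(1+\lambda)+2\log d+8$, for which
\[
 Z(G,\lambda)\leq\tfrac35(1+\lambda)^{n/2}\bigl(\Xi^{\Od}+\Xi^{\Ev}\bigr).
\]
\end{proposition}

When the co-degree is bounded, the series can be truncated after any fixed number of terms.

\begin{theorem}\label{thm:expansion}
Fix $\Delta_2,k\in\mathbb N$ and let $d\to\infty$. Suppose that $G$ has co-degree at most $\Delta_2$, that $n\geq d^4$ and that $\phi(d^{3/2})=\omega(d^2)$. If $\lambda=O(1)$ and $d\log(1+\lambda)\geq2C_0\log(2d/\alpha)$, then
\[
 Z(G,\lambda)=(1+\lambda)^{n/2}\sum_{\cD\in\{\Od,\Ev\}}\exp\left(\sum_{j=1}^kL_j^{\cD}+O\left(\frac{nd^{2k}\lambda^{k+1}}{(1+\lambda)^{(k+1)d}}\right)\right).
\]
In particular, there is an absolute constant $c>0$ such that if $\alpha\geq2^{-cd}$, then
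\[
 i(G)=2^{n/2+1}\exp\left(\frac n{2^{d+1}}+O\left(\frac{nd^2}{4^d}\right)\right).
\]
\end{theorem}

The graphs considered in \cite[Theorem 1.1]{CEGK} satisfy these assumptions with $\alpha=\Omega(d^{-2})$ (see Section~\ref{sec:proofs}). As a special case, that theorem therefore holds for all bounded $\lambda\geq C\log d/d$, which confirms a conjecture going back to Galvin \cite{Ga} (see also \cite{CEGK,JMP}). For Cartesian products, we no longer need the base graphs to have bounded size.

\begin{theorem}\label{thm:product}
Fix $\Delta\in\mathbb N$ and let $t\to\infty$. Let $G$ be the Cartesian product of $t$ connected regular bipartite graphs, each of degree at most $\Delta$ and with between $2$ and $m$ vertices. Then $G$ satisfies the assumptions of Theorem~\ref{thm:expansion}, with $\kappa\geq d^2/2$ and $\alpha\geq1/(dm)$. Hence the expansion holds for all bounded $\lambda$ with $d\log(1+\lambda)\geq6C_0\log(dm)$.
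\end{theorem}

We turn to colourings. Let $H$ be a graph, with loops allowed and at least one edge, on a finite set $Q$ of colours with weights $\lambda_a>0$. An \emph{$H$-colouring} is a homomorphism $f\colon G\to H$, its weight is $\omega(f)\coloneqq\prod_v\lambda_{f(v)}$, and $Z_H(G)\coloneqq\sum_f\omega(f)$. Write $\lambda(A)\coloneqq\sum_{a\in A}\lambda_a$. A \emph{pattern} is a pair $P=(P_\Od,P_\Ev)$ of subsets of $Q$ such that each colour in $P_\Od$ is adjacent to each colour in $P_\Ev$, and its weight is $\lambda(P_\Od)\lambda(P_\Ev)$. Let $\eta$ be the largest weight of a pattern, and let $\Pi$ be the set of \emph{dominant} patterns, that is, those of weight $\eta$. Each $P\in\Pi$ gives rise to a polymer model, defined in Section~\ref{sec:strategy}, whose cluster expansion has terms $L_j^P$.

\begin{theorem}\label{thm:colourings}
For every weighted graph $H$ there are $C,c>0$ such that if $\kappa\geq Cd\log(2d/\alpha)$, then
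\[
 Z_H(G)=\bigl(1+O(1/n)\bigr)\,\eta^{n/2}\sum_{P\in\Pi}\exp\Bigl(\sum_{j\geq1}L_j^P\Bigr),
\]
and $\sum_{j\geq k}|L_j^P|\leq n\exp(-c\kappa/d-c\alpha k)$ for every $k\geq1$.
\end{theorem}

We record two consequences. The first involves no expansion assumption at all. The second should be compared with the algorithms in \cite{GGS,JKP,JPP,NP}, which at fixed weights need expansion at least inverse polynomial in $d$.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[(a)]
\item For every weighted graph $H$ there is a constant $C$ such that if $\kappa\geq Cd\log n$, then $Z_H(G)=(1+O(1/n))|\Pi|\eta^{n/2}$.
\item Fix $d$, $\alpha_0>0$ and the weights. There is a fully polynomial-time approximation scheme for $Z(G,\lambda)$ on the graphs with $\alpha\geq\alpha_0$ which satisfy \eqref{eq:condition}, and one for $Z_H(G)$ on the graphs with $\alpha\geq\alpha_0$ which satisfy the assumption of Theorem~\ref{thm:colourings}.
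\end{enumerate}
\end{corollary}

\subsection{Key techniques and proof outline}
As in \cite{CEGK,JK,JP}, the task is to bound the total weight of the polymers through a given vertex. We cover the colourings associated with these polymers by \emph{containers}. A container assigns a list of colours to each vertex, in such a way that no colour in a list conflicts with many neighbouring lists. Its cost is the number $b$ of edges on which the lists do not form a dominant pattern. In the hard-core model the relative weight of a container is at most $(1+\lambda)^{-b/d}$, and the heart of the proof is to show that $(2d/\alpha)^{O(b/\kappa)}$ containers of cost $b$ are enough.

A container divides $G$ into regions, one for each dominant pattern, with at most $b$ edges between them. These regions can be enormous compared to $b$, and their boundaries can be scattered throughout the graph. To describe them cheaply, we first construct a random partition of $G$ into parts of size at least $d/3$, with the property that any given division into regions can be rounded to the parts by moving $O(b/d)$ vertices on average. Contracting the parts leaves a graph of edge-connectivity $\Omega(\kappa)$. It therefore has a random spanning tree which crosses between the rounded regions only $O(b/\kappa)$ times, and these crossings determine the regions. The rounding errors are then repaired by two rounds of a Kleitman--Winston type algorithm \cite{KW}. We phrase the whole encoding as a sequence of yes/no questions with few positive answers, so that the volume of the regions, and hence $\alpha$, enters only through a logarithm.

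Counting cuts by means of tree packings is an idea of Karger \cite{Karger}. Cut counting was first applied to polymer models, for the ferromagnetic Potts model on expanders, by Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap \cite{CDFKPY}. The local expansion property of Hadas and Peled \cite{HP} postulates a random connected subgraph, which they also use for an encoding. Our repair step follows the spirit of Sapozhenko's approximation algorithm \cite{Sa}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the standard tools which we need. In Section~\ref{sec:strategy} we define the polymer models and the containers, and bound the weight of a container. The container lemma is proved in Section~\ref{sec:containers}. We use it to verify the Koteck\'y--Preiss condition in Section~\ref{sec:KP}, and to compare the polymer models with the original model in Section~\ref{sec:approx}. The main theorems are deduced in Section~\ref{sec:proofs}. Sections~\ref{sec:product} and~\ref{sec:optimal} deal with product graphs and with optimality, and Section~\ref{sec:discussion} lists some open problems.

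\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is indicated.

\subsection{Probabilistic tools}
We use the Chernoff bound in the following form: a binomial random variable of mean $m$ is less than $m/2$ with probability at most $e^{-m/8}$. We also use this special case of Janson's inequality \cite[Theorem 2.18]{JLR}.

\begin{lemma}\label{l:Janson}
In a graph with $m$ edges and maximum degree at most $\psi$, choose each vertex independently with probability $p$. Then the chosen set is independent with probability at most $\exp\bigl(-p^2m/(1+2p\psi)\bigr)$.
\end{lemma}

\subsection{Graph-theoretical tools}
We write $N[S]$ and $N^2[S]$ for the sets of vertices within distance one and two of $S$, so that $|N^2[S]|\leq2d^2|S|$. A set is \emph{$2$-linked} if it is connected in the square of $G$. The \emph{co-degree} of $G$ is the largest number of common neighbours of two distinct vertices.

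A set $R$ spans at most $|R|^2/4$ edges, and so $\partial R\geq d|R|-|R|^2/2$. Since $\kappa\leq d^2$, it follows that
\begin{equation}\label{eq:smallcuts}
 \phi(d/3)\geq\kappa/4.
\end{equation}
By K\"onig's theorem, a bipartite graph with $m$ edges and maximum degree at most $\psi$ has a matching of size at least $m/\psi$. We also need the following consequence of the tree packing theorem.

\begin{lemma}[Nash-Williams \cite{NW}, Tutte \cite{Tutte}]\label{l:trees}
Every $2j$-edge-connected multigraph has $j$ edge-disjoint spanning trees.
\end{lemma}

\subsection{Polymer models and the Koteck\'y--Preiss condition}
Our polymers will be sets of vertices $S$ with weights $w(S)\geq0$. Two polymers are \emph{incompatible}, written $S\nsim S'$, if they are at distance at most two. The partition function $\Xi$ is the sum of $\prod_iw(S_i)$ over all families $\{S_i\}$ of pairwise compatible polymers. A \emph{cluster} is a tuple $\Gamma=(S_1,\dots,S_k)$ of polymers whose incompatibility graph is connected. Its size is $\|\Gamma\|\coloneqq\sum_i|S_i|$, and its weight is
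\[
 w(\Gamma)\coloneqq\frac1{k!}\sum_A(-1)^{|A|}\prod_{i=1}^kw(S_i),
\]
where $A$ ranges over the edge sets of the connected spanning subgraphs of the incompatibility graph. We let $L_j$ be the total weight of the clusters of size $j$, and write $\Gamma\nsim S$ if $S_i\nsim S$ for some $i$.

\begin{lemma}[Koteck\'y and Preiss \cite{KP}]\label{l:KP}
Let $g$ and $h$ be non-negative functions on the polymers such that $\sum_{S'\nsim S}w(S')e^{h(S')+g(S')}\leq h(S)$ for every polymer $S$. Then $\log\Xi=\sum_\Gamma w(\Gamma)$, the series converges absolutely, and for every polymer $S$
\[
 \sum_{\Gamma\nsim S}|w(\Gamma)|e^{g(\Gamma)}\leq h(S),\qquad\text{where }g(\Gamma)\coloneqq\sum_ig(S_i).
\]
\end{lemma}

\section{Strategy}\label{sec:strategy}

We prove Theorems~\ref{thm:main} and~\ref{thm:colourings} together. The hard-core model is the case where $Q=\{0,1\}$, the edges of $H$ are $00$ and $01$, and the weights are $\lambda_0=1$ and $\lambda_1=\lambda$. Here $\eta=1+\lambda$, and for every $\lambda$ the dominant patterns are $(\{0\},\{0,1\})$ and $(\{0,1\},\{0\})$. We fix two parameters $\mu$ and $p$, as follows.
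\begin{itemize}
\item In the \emph{hard-core case}, $\mu\coloneqq\log(1+\lambda)$ and $p\coloneqq\lambda/(1+\lambda)$. All constants, implicit or otherwise, will be absolute.
\item In the \emph{general case}, $\mu>0$ is such that every non-dominant pattern has weight at most $e^{-\mu}\eta$, and $p\coloneqq\min_a\lambda_a/\lambda(Q)$. Constants may depend on $H$ and its weights.
\end{itemize}
In Sections~\ref{sec:strategy}--\ref{sec:approx} we assume, for a sufficiently large constant $C_0$, that
\begin{equation}\label{eq:standing}
 \beta\coloneqq\frac{\mu\kappa}d\geq C_0\log\frac{2d}\alpha.
\end{equation}
Note that $\mu d\geq\beta\geq24$, and so in both cases $p=\Omega(1/d)$.

\subsection{The polymer models}
For $P\in\Pi$ and $v\in\cD\in\{\Od,\Ev\}$, write $P_v\coloneqq P_\cD$. Dominant patterns are maximal, and so
\begin{equation}\label{eq:maximal}
 \text{if $uv\in E$ and $a\notin P_v$, then some colour in $P_u$ is not adjacent to $a$.}
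\end{equation}
In particular, a dominant pattern is determined by either one of its sides.

A vertex $v$ is a \emph{$P$-defect} of an $H$-colouring $f$ if $f(v)\notin P_v$. A \emph{polymer} is a non-empty $2$-linked set $S$ with $|N^2[S]|\leq n/2$. Its weight $w_P(S)$ is $\eta^{-n/2}$ times the total weight of the $H$-colourings whose set of $P$-defects is $S$. We write $\Xi^P$ and $L_j^P$ for the corresponding quantities from Section~\ref{sec:prelim}. In the hard-core case, if $P_\cD=\{0\}$, then $w_P(S)=\lambda^{|S|}(1+\lambda)^{-|N(S)|}$ for $S\subseteq\cD$ and all other weights vanish. This is the model from the introduction.

We say that $P$ \emph{captures} $f$ if every $2$-linked component of the set of $P$-defects of $f$ is a polymer. Once the defects and their colours are fixed, each remaining vertex $v$ may be given any colour in $P_v$ which is adjacent to the colours of its defect neighbours. No vertex lies in $N[S]$ for two different components $S$, and so the weight factorises over the components. Hence
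\begin{equation}\label{eq:captured}
 \eta^{n/2}\,\Xi^P=\sum_{f\text{ captured by }P}\omega(f).
\end{equation}

\subsection{Containers}
A \emph{list assignment} $X$ consists of a set $X_v\subseteq Q$ for each $v\in V$. We identify it with a subset of $V\times Q$, and say that it \emph{contains} $f$ if $f(v)\in X_v$ for all $v$. Two pairs $(v,a)$ and $(u,a')$ \emph{conflict} if $uv\in E$ and $aa'\notin E(H)$. Let $c_X(v,a)$ be the number of vertices $u$ such that $(v,a)$ conflicts with some pair $(u,a')\in X$.

Let $\psi\coloneqq\varepsilon d$, where $\varepsilon\coloneqq1/12$ in the hard-core case and $\varepsilon\leq1/12$ is a small constant in the general case. Call a colour \emph{universal} if it is adjacent to every colour, including itself. A \emph{container} is a list assignment $X$ such that every list is non-empty and includes all universal colours, and
\[
 c_X(v,a)\leq\psi\qquad\text{for all }(v,a)\in X.
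\]
An edge $xy$, with $x\in\Od$, is \emph{bad} if $(X_x,X_y)\notin\Pi$. Let $b(X)$ be the number of bad edges, and let $\omega(X)$ be the total weight of the $H$-colourings contained in $X$. For a list assignment with non-empty lists, we set
\begin{equation}\label{eq:Phi}
 \Phi(X)\coloneqq\sum_{v\in V}\log\lambda(X_v)=\frac1d\sum_{xy\in E}\log\bigl(\lambda(X_x)\lambda(X_y)\bigr).
\end{equation}

\begin{lemma}\label{l:weight}
Every container $X$ satisfies $\omega(X)\leq\eta^{n/2}e^{-\mu b(X)/d}$.
\end{lemma}

\begin{proof}
Give each vertex $v$, independently, the colour $a\in X_v$ with probability $\lambda_a/\lambda(X_v)$, and let $\pi$ be the probability that the result is an $H$-colouring. Then $\omega(X)=\pi e^{\Phi(X)}$. Let $B$ be the graph formed by the edges $xy$ for which $(X_x,X_y)$ is not a pattern, and let $m$ be its number of edges.

In the general case, \eqref{eq:Phi} gives $\Phi(X)\leq\frac n2\log\eta-\mu b(X)/d+Km/d$, where $K\coloneqq\mu+\log(\lambda(Q)^2/\eta)$. The graph $B$ has maximum degree at most $|Q|\psi$, and so it has a matching of size at least $m/(|Q|\psi)$. The constraint on each edge of this matching is violated with probability at least $p^2$, independently. Thus $\pi\leq\exp(-p^2m/(|Q|\psi))$, which is at most $e^{-Km/d}$ if $\varepsilon$ is small enough.

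In the hard-core case the colour $0$ is universal, so each list is $\{0\}$ or $\{0,1\}$, and $\Phi(X)=\frac n2\log\eta-\mu b(X)/d+2\mu m/d$. It suffices to show that $\pi\leq\exp(-\mu m/(6\psi))$. Now $B$ has maximum degree at most $\psi$. If $\lambda\leq1$, then $p\geq\mu/2$ and $p\psi\geq\mu d/24\geq1$, so Lemma~\ref{l:Janson} gives $\pi\leq\exp(-pm/(3\psi))$, as required. If $\lambda>1$, then $p>1/2$ and $(1+p)^3(1-p)^2<1$, so that $1-p^2\leq(1-p)^{1/3}=e^{-\mu/3}$. A matching of size at least $m/\psi$ then shows that $\pi\leq\exp(-\mu m/(3\psi))$.
\end{proof}

Fix $P\in\Pi$, and let $f$ be an $H$-colouring whose set of $P$-defects is $S=S(f)$. Define a list assignment $J=J(f)$ as follows. For $v\in S$ let $J_v\coloneqq\{f(v)\}$. For $v\notin S$ let $J_v$ consist of the colours in $P_v$ which are adjacent to $f(u)$ for all $u\in N(v)\cap S$. Then $J$ contains $f$, and no two of its pairs conflict. Adding the universal colours turns $J$ into a container, and so we may define
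\[
 b(f)\coloneqq\min\{b(X)\colon X\supseteq J(f)\text{ is a container}\}.
\]
The following properties follow from \eqref{eq:maximal}, since $\psi<d/2$ and $J_v=P_v$ for all $v\notin N[S]$.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} If a container $X$ contains $f$, then each $v\in S$ has at least $d/2$ neighbours $u$ with $X_u\neq P_u$.
\item\label{X2} If $X\supseteq J(f)$ is a container, then $X_v=P_v$ for all $v\notin N^2[S]$.
\end{enumerate}

\section{A local container lemma}\label{sec:containers}

\begin{lemma}[Container lemma]\label{l:container}
Let $P\in\Pi$ and $W\subseteq V$. Let $\cF$ be a family of $H$-colourings such that, for each $f\in\cF$,
\begin{enumerate}[(i)]
\item every $2$-linked component of $S(f)$ meets $W$;
\item $b(f)\geq\kappa/4$ and $|S(f)|+|W|\leq16d\,b(f)/\alpha$.
\end{enumerate}
Then there is a random family $\cX$ of containers, each with at least $\kappa/4$ bad edges, such that
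\begin{enumerate}[(a)]
\item for every $b$, at most $(2d/\alpha)^{Cb/\kappa}$ members of $\cX$ have exactly $b$ bad edges;
\item for each $f\in\cF$, with probability at least $1/2$ there is an $X\in\cX$ with $J(f)\subseteq X$.
\end{enumerate}
Here $C$ is a constant which does not depend on $C_0$.
\end{lemma}

The proof will not use \eqref{eq:standing}, and the statement depends on the weights only through $\Pi$ and $\varepsilon$. In the hard-core case we may therefore take $\lambda=1$ in the proof, so that $C$ is absolute.

\subsection{Rounding cuts to a random tree}
Given a labelling $\ell\colon V\to\Pi$, we call an edge \emph{$\ell$-crossing} if its ends have different labels.

\begin{lemma}\label{l:rounding}
There is a random pair $(\cP,\cT)$, where $\cP$ is a partition of $V$ and $\cT\subseteq E$ is a spanning tree of the multigraph obtained by contracting the parts of $\cP$, with the following property. If $\ell$ is a labelling with at most $m$ crossing edges, then with probability at least $1/2$ there is a labelling $\ell'$ which is constant on each part, differs from $\ell$ at no more than $108m/d$ vertices, and has at most $896m/\kappa$ crossing edges in $\cT$.
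\end{lemma}

\begin{proof}
Fix an order on $V$. Let $K$ be the set of vertices not yet placed in a part, so that initially $K=V$. While $K\neq\varnothing$, proceed as follows.
\begin{enumerate}[(1)]
\item If some vertex of $K$ has fewer than $d/3$ neighbours in $K$, take the first such vertex $u$. Choose a uniformly random neighbour of $u$ outside $K$, and add $u$ to the part of this neighbour.
\item Otherwise, choose $x\in K$ uniformly at random, and make $N(x)\cap K$ a new part, with \emph{centre} $x$.
\end{enumerate}
Every part of the resulting partition $\cP$ has at least $d/3$ vertices. By \eqref{eq:smallcuts}, the contracted multigraph is $\lceil\kappa/4\rceil$-edge-connected. Double its edges, apply Lemma~\ref{l:trees}, and let $\cT$ be one of the $\lceil\kappa/4\rceil$ trees obtained, chosen uniformly at random. Given $\cP$, each edge of $G$ lies in $\cT$ with probability at most $8/\kappa$.

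Now fix $\ell$, and let $\ell'(u)$ be the label under $\ell$ of the centre of the part containing $u$. Call $u$ \emph{wrong} if $\ell'(u)\neq\ell(u)$, and say that $u$ has type $i$ if it was placed by step $(i)$.

Condition on the history before some step of the second kind, and on the event that this step places $u$. The centre is then uniformly distributed on $N(u)\cap K$, which has size at least $d/3$. So, if $u$ lies in $m_u$ edges which are $\ell$-crossing, then the probability that $u$ is wrong and has type $2$ is at most $3m_u/d$. The expected number of such vertices is therefore at most $6m/d$.

Next, condition on the sequence of centres. This determines the evolution of $K$, while the choices in the steps of the first kind remain independent and uniform. Let $\pi_u$ be the conditional probability that $u$ is wrong, and let $\Sigma_i$ be the sum of $\pi_u$ over the vertices of type $i$. If $u$ has type $1$, then the set $N^-(u)$ of its neighbours which were placed earlier has size at least $2d/3$. Moreover, $u$ can be wrong only if the neighbour chosen for it is wrong or is joined to $u$ by an $\ell$-crossing edge. Hence
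\[
 \frac{2d}3\pi_u\leq\bigl|\{v\in N^-(u)\colon\ell(v)\neq\ell(u)\}\bigr|+\sum_{v\in N^-(u)}\pi_v.
\]
A vertex of type $1$ lies in $N^-(u)$ for fewer than $d/3$ vertices $u$. Summing over $u$, we obtain $\frac{2d}3\Sigma_1\leq m+\frac d3\Sigma_1+d\Sigma_2$, that is, $\Sigma_1\leq3m/d+3\Sigma_2$.

It follows that the expected number of wrong vertices is at most $27m/d$. Thus the expected number of $\ell'$-crossing edges is at most $28m$, and the expected number of them in $\cT$ is at most $224m/\kappa$. Two applications of Markov's inequality complete the proof.
\end{proof}

\subsection{Proof of the container lemma}
Sample $(\cP,\cT)$ as in Lemma~\ref{l:rounding}. Let $f\in\cF$, write $S=S(f)$ and $J=J(f)$, and fix a container $X^*\supseteq J$ with $b^*\coloneqq b(f)$ bad edges. Define a labelling by $\ell(v)\coloneqq P'$ if $X_v^*=P'_v$ for some $P'\in\Pi$, and $\ell(v)\coloneqq P$ if there is no such pattern. In the latter case all edges at $v$ are bad, so this case applies to at most $2b^*/d$ vertices.

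Every $\ell$-crossing edge is bad. Call $f$ \emph{successful} if the conclusion of Lemma~\ref{l:rounding} holds for $\ell$ with $m=b^*$, which happens with probability at least $1/2$. Suppose that $f$ is successful. Let $X'$ be the list assignment with $X'_v\coloneqq\ell'(v)_v$, and let $U\coloneqq\{v\colon X'_v\neq X^*_v\}$. Then, using \ref{X2},
\begin{equation}\label{eq:U}
 |U|\leq110b^*/d\qquad\text{and}\qquad\{v\colon\ell'(v)\neq P\}\subseteq N^2[S]\cup U.
\end{equation}
We describe a deterministic algorithm which is given $G$, $P$, $W$, $\cP$ and $\cT$, asks yes/no questions about $\ell'$ and $J$, and outputs a container $X\supseteq J$. All ties are broken according to fixed orders.

\medskip\noindent\textbf{Stage 1.}
The algorithm maintains a union $D$ of parts, on which it knows $\ell'$ and on which $\ell'\neq P$, and a set $F\subseteq J$. Both are initially empty. These define a list assignment $Y$, possibly with empty lists, as follows: take $X'_v$ for $v\in D$ and $P_v$ for $v\notin D$, and then delete all pairs which conflict with a pair in $F$. A vertex is \emph{marked} if it lies in $D\cup W$ or is adjacent to the vertex of a pair in $F$. It is \emph{active} if it is within distance three of a marked vertex.

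The algorithm repeatedly applies the first of the following rules which yields a question it has not yet asked. The stage ends when there is no such question.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For an edge of $\cT$ with exactly one end in $D$, ask whether it is $\ell'$-crossing. If not, add the part containing its other end to $D$.
\item\label{R2} For a vertex $v\notin D$ within distance four of a marked vertex, and a pattern $P'\in\Pi\setminus\{P\}$, ask whether $\ell'(v)=P'$. If so, add the part containing $v$ to $D$.
\item\label{R3} For an active vertex $v$ and a colour $a$ with $c_Y(v,a)>2\psi$, ask whether $(v,a)\in J$. If so, add $(v,a)$ to $F$.
\end{enumerate}

\begin{claim}\label{c:questions}
Stage 1 asks $O(d^7b^*/\alpha)$ questions and receives $O(b^*/\kappa)$ positive answers. Moreover, $|F|=O(b^*/d^2)$.
\end{claim}

\begin{proof}
Let $k\leq896b^*/\kappa$ be the number of $\ell'$-crossing edges in $\cT$. There are at most $k$ positive answers to \ref{R1}. Deleting these $k$ edges splits $\cT$ into $k+1$ subtrees, and whenever \ref{R2} is applied, $D$ is a union of such subtrees. So there are at most $k+1$ positive answers to \ref{R2}.

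When \ref{R3} is applied to $(v,a)$, rule \ref{R2} has been exhausted. Each neighbour $u$ of $v$ therefore lies in $D$ or has $\ell'(u)=P$, and so $Y_u\subseteq X'_u$. If the answer is positive, then $(v,a)\in X^*$ and hence $c_{X^*}(v,a)\leq\psi$. Thus $(v,a)$ conflicts with more than $\psi$ pairs of $X'\setminus X^*$ which did not conflict with any earlier member of $F$. It follows that $|F|\leq|Q||U|/\psi=O(b^*/d^2)$. Since $\kappa\leq d^2$ and $b^*\geq\kappa/4$, there are $O(b^*/\kappa)$ positive answers in total.

By \eqref{eq:U} and assumption (ii), the number of marked vertices is at most $|W|+2d^2|S|+|U|+d|F|=O(d^3b^*/\alpha)$. There are $O(d^4)$ questions for each marked vertex.
\end{proof}

From now on $D$, $F$ and $Y$ have their final values. Let
\[
 X^1\coloneqq\{(v,a)\in V\times Q\colon c_Y(v,a)\leq2\psi\}.
\]

\begin{claim}\label{c:X1}
We have $J\subseteq X^1$, and $X^1_v=X^*_v$ for all but $O(b^*/d)$ vertices $v$.
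\end{claim}

\begin{proof}
Let $(v,a)\in J$ with $v$ active. Then $c_Y(v,a)\leq2\psi$, for otherwise \ref{R3} would have placed $(v,a)$ in $F$, giving $c_Y(v,a)=0$. If in addition $v\in S$, then by \eqref{eq:maximal} some neighbour $u$ of $v$ has $Y_u\neq P_u$, because $2\psi<d$. This neighbour is marked, and so all vertices within distance two of $v$ are active. By assumption (i), each $2$-linked component of $S$ has an active vertex, and we conclude that all of $N^2[S]$ is active. If $v$ is not active, then $J_v=P_v$ and $Y_u=P_u$ for all $u\in N(v)$, so $c_Y(v,a)=0$ for every $a\in J_v$. This proves that $J\subseteq X^1$.

Let $U'$ consist of $U$ and the neighbours of the vertices appearing in $F$, so that $|U'|=O(b^*/d)$. We claim that $Y_v=X_v^*$ for all $v\notin U'$. Indeed, if $v$ is active, then $v\in D$ or $\ell'(v)=P$, and so $Y_v=X'_v=X^*_v$. If $v$ is not active, then $Y_v=P_v=X_v^*$ by \ref{X2}.

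Now consider a vertex $v$ such that at most $\psi$ of its edges are bad for $X^*$ or lead to $U'$. Then $X_v^*=P'_v$ for some $P'\in\Pi$, and at least $d-\psi$ neighbours $u$ of $v$ have $Y_u=P'_u$. Hence $c_Y(v,a)\leq\psi$ for $a\in P'_v$, whereas $c_Y(v,a)\geq d-\psi>2\psi$ for $a\notin P'_v$, by \eqref{eq:maximal}. Thus $X_v^1=X_v^*$. The number of other vertices is at most $(2b^*+d|U'|)/\psi=O(b^*/d)$.
\end{proof}

\noindent\textbf{Stage 2.}
Start with $X=X^1$. While some $(v,a)\in X$ has $c_X(v,a)>\psi$, ask whether $(v,a)\in J$. If so, delete from $X$ all pairs which conflict with $(v,a)$. If not, delete $(v,a)$.

No pair of $J$ and no universal colour is ever deleted. The output is therefore a container $X\supseteq J$, and so $b\coloneqq b(X)\geq b^*$ by the minimality of $b^*$. By \eqref{eq:Phi} and Claim~\ref{c:X1},
\[
 \Phi(X^1)\leq\Phi(X^*)+O(b^*/d)\leq\tfrac n2\log\eta+O(b/d)\qquad\text{and}\qquad\Phi(X)\geq\tfrac n2\log\eta-O(b/d).
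\]
Each deletion of a pair decreases $\Phi$ by $\Omega(1)$, so $O(b/d)$ pairs are deleted. Every question leads to a deletion, and every positive answer leads to more than $\psi$ deletions. Hence Stage 2 asks $O(b/d)$ questions and receives $O(b/d^2)$ positive answers.

\medskip
Let $\cX$ be the set of outputs of the algorithm, over all successful $f\in\cF$. Then (b) holds, and every member of $\cX$ has at least $\kappa/4$ bad edges. By Claim~\ref{c:questions}, there is a constant $C_1\geq4$ such that a run whose output has $b$ bad edges asks at most $M\coloneqq\lceil C_1d^7b/\alpha\rceil$ questions and receives at most $k\coloneqq\lceil C_1b/\kappa\rceil$ positive answers. A run is determined by the positions of its positive answers. So the number of such outputs is at most
\[
 \sum_{j\leq k}\binom Mj\leq\left(\frac{eM}k\right)^k\leq\left(\frac{2ed^9}\alpha\right)^{2C_1b/\kappa},
\]
which proves (a).\qed

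\subsection{The weighted form}
We will use the container lemma through the following consequence.

\begin{lemma}\label{l:weighted}
If $\cF$ is as in Lemma~\ref{l:container}, then $\sum_{f\in\cF}\omega(f)e^{\mu b(f)/(2d)}\leq\eta^{n/2}e^{-\beta/16}$.
\end{lemma}

\begin{proof}
If $J(f)\subseteq X$, then $X$ contains $f$ and $b(f)\leq b(X)$. By Lemmas~\ref{l:container} and~\ref{l:weight}, the sum is therefore at most
\[
 2\,\mathbb E\sum_{X\in\cX}\omega(X)e^{\mu b(X)/(2d)}\leq2\eta^{n/2}\sum_{b\geq\kappa/4}\exp\left(\frac b\kappa\Bigl(C\log\frac{2d}\alpha-\frac\beta2\Bigr)\right).
\]
By \eqref{eq:standing}, the last sum is at most $\sum_{b\geq\kappa/4}e^{-\beta b/(3\kappa)}\leq(1+3\kappa/\beta)e^{-\beta/12}\leq\frac12e^{-\beta/16}$.
\end{proof}

\section{Verifying the Koteck\'y--Preiss condition}\label{sec:KP}

For a polymer $S$, let $\tau(S)$ be the least value of $\partial R$ over the sets $R\subseteq N^2[S]$ which contain at least $d/2$ neighbours of each vertex of $S$. Such a set satisfies $\max(d,|S|)/2\leq|R|\leq n/2$, and so $\tau(S)\geq\max(\kappa/4,\alpha d|S|/2)$. We define $g(S)\coloneqq\mu\tau(S)/(4d)$, so that
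\begin{equation}\label{eq:g}
 g(S)\geq\frac\beta{16}\qquad\text{and}\qquad g(S)\geq\frac{\mu\alpha|S|}8\geq\frac{\alpha|S|}{8d}.
\end{equation}

\begin{lemma}\label{l:convergence}
Let $P\in\Pi$. For every $v\in V$,
\begin{equation}\label{eq:local}
 \sum_{S\ni v}w_P(S)e^{2g(S)}\leq e^{-\beta/16}.
\end{equation}
Moreover, $\log\Xi^P=\sum_jL_j^P$, and
\begin{equation}\label{eq:tail}
 \sum_\Gamma|w_P(\Gamma)|e^{g(\Gamma)}\leq ne^{-\beta/32}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cF$ be the family of $H$-colourings $f$ for which $S=S(f)$ is a polymer containing $v$. Given such an $f$ and a container $X\supseteq J(f)$, let $R\coloneqq\{u\colon X_u\neq P_u\}$. Every edge leaving $R$ is bad, and so $b(X)\geq\partial R\geq\tau(S)$ by \ref{X1} and \ref{X2}. Hence $b(f)\geq\tau(S)$, and $\cF$ satisfies the assumptions of Lemma~\ref{l:container} with $W=\{v\}$. Now \eqref{eq:local} follows from Lemma~\ref{l:weighted}.

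Let $h(S)\coloneqq2d^2e^{-\beta/16}|S|$. By \eqref{eq:standing} and \eqref{eq:g} we have $h\leq g$. Every polymer incompatible with $S$ meets $N^2[S]$, and so by \eqref{eq:local}
\[
 \sum_{S'\nsim S}w_P(S')e^{h(S')+g(S')}\leq|N^2[S]|e^{-\beta/16}\leq h(S).
\]
Thus Lemma~\ref{l:KP} applies. If a vertex $u$ lies in a polymer of a cluster $\Gamma$, then $\{u\}$ is a polymer and $\Gamma\nsim\{u\}$. Summing over $u$, we see that the sum in \eqref{eq:tail} is at most $2d^2ne^{-\beta/16}\leq ne^{-\beta/32}$.
\end{proof}

\section{Approximating the partition function}\label{sec:approx}

Write $Z\coloneqq Z_H(G)$ and $\hat Z\coloneqq\eta^{n/2}\sum_{P\in\Pi}\Xi^P$. By \eqref{eq:captured}, $\hat Z$ counts each $H$-colouring once for every pattern which captures it. We show that almost all of the weight is captured exactly once.

Let $r\coloneqq\max\bigl(d/2,\,n/(8d^2)\bigr)$ and $\theta_1\coloneqq\mu\phi(r)/(2d)$. Let $\theta_2$ be the least value of $\sum_ig(S_i)$ over the families of polymers with $\sum_i|S_i|\geq pn/(16d)$, where $\theta_2\coloneqq\infty$ if there is no such family. By \eqref{eq:smallcuts} and \eqref{eq:g},
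\begin{equation}\label{eq:theta}
 \theta_1\geq\max\left(\frac\beta8,\frac{\alpha n}{16d^3}\right)\qquad\text{and}\qquad\theta_2\geq\max\left(\frac\beta{16},\frac{\alpha pn}{128d^2}\right).
\end{equation}

\begin{lemma}\label{l:approx}
We have $|Z-\hat Z|\leq\bigl(e^{-\theta_1}+e^{-\theta_2}+|\Pi|e^{-pn/32}\bigr)\hat Z$.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of $H$-colourings which are not captured by any pattern. Let $f\in\cF$, and let $X$ be a container which contains $f$. For each $P\in\Pi$, the colouring $f$ has at least $n/(4d^2)$ $P$-defects, and so by \ref{X1} the set $V_P\coloneqq\{v\colon X_v=P_v\}$ misses at least $r$ vertices.

Delete the bad edges from $G$. Each component of what remains is a single vertex or lies in some $V_P$. If some component has at least $n/3$ vertices, let $R$ be this component. Otherwise, let $R$ be a union of components with $n/3\leq|R|\leq2n/3$. Since $r\leq n/3$, in either case both $R$ and its complement have at least $r$ vertices, and so
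\[
 b(X)\geq\partial R\geq\phi(r)\geq\max\left(\frac\kappa4,\frac{\alpha n}{8d}\right).
\]
Hence $\cF$ satisfies the assumptions of Lemma~\ref{l:container} with $W=V$ and any $P\in\Pi$. By Lemma~\ref{l:weighted}, its total weight is at most $\eta^{n/2}e^{-\theta_1}\leq\hat Ze^{-\theta_1}$. This bounds $Z-\hat Z$ from above.

For the other direction, say that $f$ \emph{favours} $P$ if it has fewer $P$-defects than $P'$-defects for every other $P'\in\Pi$. No colouring favours two patterns. It therefore suffices to show that, if $f$ is chosen from the colourings captured by $P$ with probability proportional to its weight, then $f$ fails to favour $P$ with probability at most $e^{-\theta_2}+|\Pi|e^{-pn/32}$.

Let $S_1,S_2,\dots$ be the $2$-linked components of the set $S$ of $P$-defects of $f$. Since $\Xi^P\geq1$,
\[
 \mathbb E\exp\Bigl(2\sum_ig(S_i)\Bigr)\leq\exp\Bigl(\sum_{S'}w_P(S')e^{2g(S')}\Bigr)\leq\exp\bigl(ne^{-\beta/16}\bigr)\leq e^{\theta_2},
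\]
where we used \eqref{eq:local}, and then \eqref{eq:standing}, \eqref{eq:theta} and $p=\Omega(1/d)$. By Markov's inequality, $|S|\geq pn/(16d)$ with probability at most $e^{-\theta_2}$.

Condition on $S$ and its colours, and suppose that $|S|<pn/(16d)$. Each partition class then has at least $n/4$ vertices outside $N[S]$, and these receive independent colours from their side of $P$, with probabilities proportional to the weights. For each $P'\neq P$ there is a class $\cD$ with $P_\cD\not\subseteq P'_\cD$, and each vertex of $\cD\setminus N[S]$ is a $P'$-defect with probability at least $p$. By the Chernoff bound, with probability at least $1-e^{-pn/32}$ the number of $P'$-defects is at least $pn/8>|S|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:colourings}]
In both cases \eqref{eq:standing} holds. The bounds on $\sum_{j\geq k}|L_j|$ follow from \eqref{eq:g} and \eqref{eq:tail}. It remains to check that the relative error in Lemma~\ref{l:approx} is $O(1/n)$.

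If $\beta\geq16\log n$, then $\theta_1,\theta_2\geq\log n$ by \eqref{eq:theta}. Otherwise \eqref{eq:standing} gives $2d/\alpha\leq n^{1/6}$, and so $\theta_1,\theta_2=\Omega(\alpha n/d^3)=\Omega(\sqrt n)$. Finally, $pn=\Omega(n)$ except in the hard-core case with $\lambda<1$. In that case, as $n\geq2d\geq4$,
\[
 pn\geq\frac{\mu n}2\geq\frac{\beta n}{2d}\geq C_0\,n\frac{\log(2d)}{2d}\geq C_0\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $G$ is connected, we have $\alpha\geq2/(dn)$ and so $\log(2d/\alpha)\leq3\log n$. If the constant in (a) is large enough, then Theorem~\ref{thm:colourings} applies and gives $\sum_j|L_j^P|\leq1/n$. This proves (a).

In (b), the relative error in Lemma~\ref{l:approx} is $O(e^{-cn})$ for some fixed $c>0$. If this exceeds $\delta/10$, where $\delta$ is the required accuracy, then brute force takes time polynomial in $1/\delta$. Otherwise it suffices to compute the terms $L_j^P$ for $j\leq k$, where $k=O(\log(n/\delta))$. The weight of a polymer $S$ can be computed in time $e^{O(|S|)}$, and so these terms can be computed in time $ne^{O(k)}$ by the standard enumeration of clusters \cite{HPR,JKP}.
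\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
If $G[R]$ has average degree at least $d/2$, then counting paths of length two gives $|R|\binom{d/2}2\leq\Delta_2\binom{|R|}2$. Hence, for large $d$,
\begin{equation}\label{eq:codegree}
 \partial R\geq d|R|/2\qquad\text{whenever }|R|\leq d^2/(8\Delta_2).
\end{equation}
Let $K\coloneqq64(k+1)$. Since $\phi(d^{3/2})=\omega(d^2)$, we have $\phi(s)\geq\frac d2\min(s,Kd)$ for all $s\leq n/2$ once $d$ is large. In particular $\kappa\geq d^2/2$, and so \eqref{eq:standing} holds.

Let $S$ be a polymer and let $j\coloneqq\min(|S|,K)$. Every set $R$ in the definition of $\tau(S)$ has size at least $jd/2-\binom j2\Delta_2\geq jd/4$. Thus $\tau(S)\geq jd^2/8$ and $g(S)\geq j\mu d/32$. It follows that $g$ sums to at least $K\mu d/32$ over any collection of polymers of total size at least $K$. Write $x\coloneqq\lambda(1+\lambda)^{-d}$. Since $(1+\lambda)^{-d}\leq1/d\leq\lambda$, we have
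\[
 e^{-K\mu d/32}=(1+\lambda)^{-2(k+1)d}\leq x^{k+1}.
\]
By \eqref{eq:tail} we obtain $\sum_{j\geq K}|L_j^\cD|\leq nx^{k+1}$. Since $n\geq d^4$, we have $r\geq Kd$ and $pn/(16d)\geq K$ for large $d$, and $pn/32\geq K\mu d$ as $\lambda$ is bounded. So each of $\theta_1$, $\theta_2$ and $pn/32$ is at least $K\mu d/32$, and Lemma~\ref{l:approx} gives $Z=(1+O(x^{k+1}))\hat Z$.

For fixed $j$ there are $O(nd^{2(j-1)})$ clusters of size $j$. Each has weight $O(x^j)$, because $|N(S)|\geq d|S|-O(1)$ for sets $S\subseteq\cD$ of bounded size. As $d^2x=O(1)$, it follows that $\sum_{k<j<K}|L_j^\cD|=O(nd^{2k}x^{k+1})$, which proves the expansion. Every single vertex is a polymer, so $L_1^\cD=nx/2$, and the formula for $i(G)$ is the case $k=\lambda=1$.
\end{proof}

Let us check that the graphs in \cite[Theorem 1.1]{CEGK} are covered. They have bounded co-degree and $n=\omega(d^5)$. Moreover, a subset $A$ of a partition class satisfies $|N(A)|\geq32|A|\log d$ if $|A|\leq d^3\log n$, and $|N(A)|\geq(1+\Omega(1/d))|A|$ if $|A|\leq n/4$. Given $R$ with $|R|\leq n/2$, let $A$ be its larger side, reduced to size $\lfloor n/4\rfloor$ if necessary. Then $\partial R\geq|N(A)|-|A|$. This gives $\alpha=\Omega(d^{-2})$, and also $\partial R=\Omega(d^2\log d)$ when $|R|\geq d^2/(8\Delta_2)$. Together with \eqref{eq:codegree}, it follows that $\phi(d^{3/2})=\omega(d^2)$.

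\section{Cuts in product graphs: proof of Theorem~\ref{thm:product}}\label{sec:product}

Let $G_1,\dots,G_t$ be the base graphs. We have $t\leq d\leq\Delta t$ and $n\geq2^t$, and the co-degree of $G$ is at most $\max(2,\Delta)$.

Join each ordered pair of vertices by a path which corrects the coordinates in order, along shortest paths in the base graphs. An edge in direction $i$ lies on at most $n|V(G_i)|\leq nm$ of these paths. So for $|R|\leq n/2$ we have $nm\,\partial R\geq2|R|(n-|R|)\geq n|R|$, and hence $\alpha\geq1/(dm)$.

We next show that, for $t\geq4$ and $|R|\leq n/2$,
\begin{equation}\label{eq:product}
 \partial R\geq\min\bigl(t|R|/2,\,2^{t/2}\bigr).
\end{equation}
As in \cite{CEGK}, choose a perfect matching in each base graph. The products of the matching edges partition $V$ into copies of $Q^t$. Call two of these cubes adjacent if some edge joins them, in which case they are joined by a matching of $2^{t-1}$ edges.

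Suppose that $\partial R<2^{t/2}$. In each cube, call the smaller side of the cut defined by $R$ its \emph{minority}. By the edge-isoperimetric inequality for the hypercube \cite{Harper}, a minority of size $s\geq1$ contributes at least $s(t-\log_2s)\geq s$ to $\partial R$. Hence the minorities have total size less than $2^{t/2}$, and so a minority of size $s$ in fact contributes at least $st/2$. If $R$ formed the majority in exactly one of two adjacent cubes, then we would have $\partial R\geq2^{t-1}-2^{t/2}\geq2^{t/2}$. Since $G$ is connected and $|R|\leq n/2$, it follows that $R$ is the union of the minorities, which proves \eqref{eq:product}.

By \eqref{eq:product} we have $\phi(d^{3/2})=\Omega(d^{5/2})$, and together with \eqref{eq:codegree} this gives $\kappa\geq d^2/2$ for large $t$. Finally, $\log(2d/\alpha)\leq3\log(dm)$.\qed

\section{Optimality: proof of Proposition~\ref{prop:optimal}}\label{sec:optimal}

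Let $\rho\coloneqq\frac12(1+\lambda)^{-3k}$ and $\ell\coloneqq16\lceil4/\rho\rceil$. Arrange $4\ell$ layers of vertices in a cycle, with the sizes $k$, $d/2$, $d-k$, $d/2$ repeating periodically, and join consecutive layers completely. The resulting graph $G$ is $d$-regular and bipartite, with $n=2d\ell$ vertices. We let $\Ev$ consist of the second and fourth layers of each period.

The three layers between two consecutive first layers have $kd$ boundary edges, so $\kappa\leq kd$. Now consider a cut with at least $d$ vertices on each side, and assign each layer of $\Ev$ to a side which contains at least half of it. If two consecutive layers of $\Ev$ are assigned to different sides, then each vertex between them lies in at least $d/4$ edges of the cut, giving at least $kd/4$ edges. Otherwise, let $R$ be the side to which no layer is assigned. If $R$ has at least $d/4$ vertices in $\Od$, then $\partial R\geq d^2/8$. If it has fewer, then its vertices in $\Ev$ show that $\partial R\geq(3d/4)^2$. Thus $\kappa\geq kd/4$. Since $\partial R\geq d|R|/2$ when $|R|\leq d$, we obtain $\alpha\geq1/(2n)$, and so
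\[
 2d/\alpha\leq8d^2\ell\leq e^8d^2(1+\lambda)^{3k}.
\]

Let $I$ be drawn from the hard-core model on $G$. A \emph{block} consists of a period together with the first layer of the next period, so its layers have sizes $k,d/2,d-k,d/2,k$. It is \emph{cleared} if $I$ avoids all of its layers except the middle one. Conditionally on $I$ outside a block, the block is cleared with probability at least
\[
 \frac{(1+\lambda)^{d-k}}{(1+\lambda)^{2k}\cdot2(1+\lambda)^d}=\rho.
\]
Divide the cycle into eight arcs of $\ell/8$ periods. Each arc contains $\ell/16$ disjoint blocks, so with probability at least $1-8e^{-4}>5/6$ every arc contains a cleared block. A cleared block has an empty layer in each partition class. On this event, every $2$-linked component of $I\cap\Od$ or of $I\cap\Ev$ therefore lies within two consecutive arcs, and is a polymer. So $I$ is captured by both dominant patterns, and \eqref{eq:captured} gives $(1+\lambda)^{n/2}(\Xi^\Od+\Xi^\Ev)\geq\frac53Z(G,\lambda)$.\qed

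\section{Discussion}\label{sec:discussion}

We have not tried to optimise $C_0$, and our arguments do not locate any threshold exactly. For graphs as in Theorem~\ref{thm:expansion}, the terms $L_1^\Od$ and $L_1^\Ev$ agree, so at $\lambda=1$ the free energies per vertex of the two phases should differ locally by $O(d^24^{-d})$. This suggests that a typical independent set lies mostly in one class as long as $\alpha\geq4^{-(1-o(1))d}$, and that for smaller $\alpha$ different parts of the graph can favour different classes. It would be interesting to prove this. It would also be interesting to find a convergent expansion, for graphs with $\kappa=\Omega(d^2)$ and good expansion, in the range between the uniqueness threshold $(e+o(1))/d$ and $C\log d/d$.

The graphs in Proposition~\ref{prop:optimal} are essentially one-dimensional. When $\phi(r)$ grows with $r$ and the dominant patterns are related by a symmetry, one might hope to dispense with $\alpha$ altogether. This would require a version of Lemma~\ref{l:rounding} which works at all scales simultaneously.

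Finally, our results do not settle the complexity of approximating $i(G)$ in arbitrary bipartite graphs, for which Liu and Yin \cite{LY} recently gave an algorithm running in time $\exp(\tilde O(n^{1/3}))$. Corollary~\ref{cor} does show that, for large fixed $d$, any hard family of $d$-regular instances must contain graphs with $\kappa=O(d\log(2d/\alpha))$.

\begin{thebibliography}{99}

\bibitem{CDFKPY} C.~Carlson, E.~Davies, N.~Fraiman, A.~Kolla, A.~Potukuchi and C.~Yap. Algorithms for the ferromagnetic Potts model on expanders. arXiv:2204.01923, 2022.

\bibitem{CEGK} M.~Collares, J.~Erde, A.~Geisler and M.~Kang. Counting independent sets in expanding bipartite regular graphs. arXiv preprint, 2025.

\bibitem{GGS} A.~Galanis, L.~A.~Goldberg and J.~Stewart. Fast algorithms for general spin systems on bipartite expanders. \emph{ACM Trans. Comput. Theory}, 13, 2021.

\bibitem{Ga} D.~Galvin. A threshold phenomenon for random independent sets in the discrete hypercube. \emph{Combin. Probab. Comput.}, 20:27--51, 2011.

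\bibitem{HP} D.~Hadas and R.~Peled. On the critical fugacity of the hard-core model on regular bipartite graphs. arXiv:2603.27144, 2026.

\bibitem{Harper} L.~H.~Harper. Optimal assignments of numbers to vertices. \emph{J. Soc. Indust. Appl. Math.}, 12:131--135, 1964.

\bibitem{HPR} T.~Helmuth, W.~Perkins and G.~Regts. Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields}, 176:851--895, 2020.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{JK} M.~Jenssen and P.~Keevash. Homomorphisms from the torus. \emph{Adv. Math.}, 430, 2023.

\bibitem{JKP} M.~Jenssen, P.~Keevash and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.}, 49:681--710, 2020.

\bibitem{JMP} M.~Jenssen, A.~Malekshahian and J.~Park. A refined graph container lemma and applications to the hard-core model on bipartite expanders. arXiv:2411.03393, 2024.

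\bibitem{JP} M.~Jenssen and W.~Perkins. Independent sets in the hypercube revisited. \emph{J. London Math. Soc.}, 102:645--669, 2020.

\bibitem{JPP} M.~Jenssen, W.~Perkins and A.~Potukuchi. Approximately counting independent sets in bipartite graphs via graph containers. \emph{Random Structures Algorithms}, 63:215--241, 2023.

\bibitem{Kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin. Probab. Comput.}, 10:219--237, 2001.

\bibitem{Karger} D.~R.~Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 47:46--76, 2000.

\bibitem{Ke} P.~Keevash. The critical activity of the lattice hard-core model. arXiv:2612.37337, 2026.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KS} A.~D.~Korshunov and A.~A.~Sapozhenko. The number of binary codes with distance 2. \emph{Problemy Kibernet.}, 40:111--130, 1983.

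\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103:491--498, 1986.

\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{NP} I.~Narang and W.~Perkins. The hard-core model on bipartite spectral expanders: counting and sampling at all fugacities. arXiv:2608.03848, 2026.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 36:445--450, 1961.

\bibitem{PY} A.~Potukuchi and L.~Yepremyan. Enumerating independent sets in Abelian Cayley graphs. arXiv:2109.06152, 2021.

\bibitem{Sa} A.~A.~Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. \emph{Metody Diskret. Analiz.}, 45:42--70, 1987.

\bibitem{Tutte} W.~T.~Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 36:221--230, 1961.

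\end{thebibliography}

\end{document}
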